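\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\den}{den}

\title[Sharp thresholds in graphs perturbed by a random geometric graph]{Sharp thresholds for powers of Hamilton cycles in graphs perturbed by a random geometric graph}
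\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz and Hyde determined, up to a constant factor, the radius at which a $d$-dimensional random geometric graph creates the $k$-th power of a Hamilton cycle in every $n$-vertex graph of minimum degree at least $\alpha n$, for fixed $\alpha$.
We prove that this threshold is sharp for all $d$ and $k$ and all but countably many $\alpha$, and for every $\alpha$ if the minimum degree may vary by $o(n)$.
For $k=1$ we identify the sharp threshold for every $\alpha$.
When $\alpha\to0$, at any rate, we give an explicit sharp threshold for all $k$ and all $d\geq2$, and we determine the threshold for $d=1$ up to an absolute constant factor.
The method also gives sharp thresholds for clique factors and universality when $\alpha\to0$ and $d\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Randomly perturbed graphs}

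A randomly perturbed graph is the union of a deterministic graph $H_n$ and a random graph on the same $n$ vertices.
The model goes back to Bohman, Frieze and Martin~\cite{BFM}, who showed that, if $\delta(H_n)\geq\alpha n$ for a fixed $\alpha>0$, then $H_n\cup G(n,C/n)$ is asymptotically almost surely (a.a.s.) Hamiltonian for some $C=C(\alpha)$.

Sharp results in this model are recent.
For $\alpha\to0$, Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk~\cite{HMMMP} proved that $C=(6+o(1))\log(1/\alpha)$ suffices, and Ma and Yan~\cite{MY} lowered the leading constant to its optimal value $1$.
Espuny D\'iaz and Razafindravola~\cite{ER} found the sharp threshold for minimum degrees close to $n/2$.
The sharp threshold for fixed $\alpha$ is reported as open in~\cite{MY}.
Here we study these questions when the perturbation is geometric.

\subsection{Random geometric graphs}

To obtain $G^d(n,r)$, place $n$ labelled vertices independently and uniformly in $[0,1]^d$ and join those at Euclidean distance at most $r$.
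Let $\theta_d$ be the volume of the unit ball.
We use the parameter
\[\mu\coloneqq\theta_dnr^d,\]
which is essentially the expected degree, and write $G_{n,\mu}$ for $G^d(n,r)$.

This graph becomes connected when $\mu$ has order $\log n$; see Penrose~\cite{Pen}.
The sharp threshold for Hamiltonicity is due to D\'iaz, Mitsche and P\'erez-Gim\'enez~\cite{DMP} for $d=2$, and hitting time results were obtained in~\cite{BBKMW,MPW}.
See~\cite{Esp26} for recent work on wider spanning structures.
Espuny D\'iaz~\cite{Esp} introduced the perturbed model $H_n\cup G_{n,\mu}$ and showed that, for fixed $\alpha$, a large constant $\mu$ suffices for Hamiltonicity.

\subsection{Powers of Hamilton cycles}

Let $C_n^k$ be the $k$-th power of the cycle on $n$ vertices.
Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $kn/(k+1)$ forces a copy of $C_n^k$ when $n$ is large.
Below this degree, the best previous result that we know for geometric perturbations is the following.

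\begin{theorem}[Espuny D\'iaz and Hyde~\cite{EH}]\label{thm:EH}
Fix $d,k\geq1$ and $\alpha\in(0,k/(k+1))$.
There is a constant $C$ such that a.a.s.\ $C_n^k\subseteq H_n\cup G_{n,C}$ whenever $\delta(H_n)\geq\alpha n$.
If $\mu\to0$, then there are graphs $H_n$ with $\delta(H_n)\geq\alpha n$ such that a.a.s.\ $C_n^k\not\subseteq H_n\cup G_{n,\mu}$.
\end{theorem}

Our first result shows that the transition takes place at a single value of $\mu$.

\begin{theorem}\label{thm:fixed}
For all $d,k\geq1$ there is a non-increasing function $\mu_{d,k}\colon(0,k/(k+1))\to(0,\infty)$ such that the following hold for fixed $\alpha$ and $\mu$.
\begin{enumerate}
\item If $\mu>\mu_{d,k}(\alpha)$ and $\delta(H_n)\geq(\alpha-o(1))n$, then a.a.s.\ $C_n^k\subseteq H_n\cup G_{n,\mu}$.
\item If $\mu<\mu_{d,k}(\alpha)$, then there are graphs $H_n$ with $\delta(H_n)\geq(\alpha-o(1))n$ such that a.a.s.\ $C_n^k\not\subseteq H_n\cup G_{n,\mu}$.
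\end{enumerate}
For all but countably many $\alpha$, the graphs in \textup{(ii)} can be chosen with $\delta(H_n)\geq\alpha n$.
\end{theorem}

For $k=1$ there are no exceptional values, and we can identify the threshold.
Let $p_d(\mu)$ be the limit, as $n\to\infty$, of $1/n$ times the expected minimum number of disjoint paths covering the vertices of $G_{n,\mu}$.
We will see that $p_d$ exists and decreases continuously and strictly from $1$ to $0$.
Let $B_{n,\alpha}$ be the complete bipartite graph on $n$ vertices with one class of size $\lceil\alpha n\rceil$.

\begin{theorem}\label{thm:ham}
For all $d\geq1$ and $\alpha\in(0,1/2)$, the number $\mu_{d,1}(\alpha)$ is the unique solution $\mu$ of
\begin{equation}\label{eq:ham}
(1-\alpha)\,p_d\bigl((1-\alpha)\mu\bigr)=\alpha,
\end{equation}
and one may take $H_n=B_{n,\alpha}$ in Theorem~\ref{thm:fixed}\textup{(ii)}.
In particular, $\mu_{1,1}(\alpha)=\frac{2}{1-\alpha}\log\frac{1-\alpha}{\alpha}$.
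\end{theorem}

Neither \cite{Esp} nor \cite{EH} covers the case $\alpha\to0$.
Here we obtain an explicit answer for every $k$.
Given an integer $\kappa\geq1$, put
\begin{equation}\label{eq:mustar}
N\coloneqq\max\{1,\alpha^\kappa n\}\qquad\text{and}\qquad\mu^*_\kappa\coloneqq\max_{1\leq j\leq d}2^{d-j}\log\frac{n^{j/d}}{N}.
\end{equation}
If $d=2$, or if $\alpha=n^{-o(1)}$, this is simply $\min\{\log n,\kappa\log(1/\alpha)\}$ for large $n$.
The terms with $j<d$ come from the $j$-dimensional faces of the cube.

\begin{theorem}\label{thm:sparse}
Fix $d\geq2$, $k\geq1$ and $\eps\in(0,1)$, and let $1/n\leq\alpha=o(1)$.
Set $\kappa\coloneqq1$ if $k=1$, and $\kappa\coloneqq2k$ if $k\geq2$.
\begin{enumerate}
\item If $\mu\geq(1+\eps)\mu^*_\kappa$ and $\delta(H_n)\geq\alpha n$, then a.a.s.\ $C_n^k\subseteq H_n\cup G_{n,\mu}$.
\item If $\mu\leq(1-\eps)\mu^*_\kappa$, then a.a.s.\ $C_n^k\not\subseteq B_{n,\alpha}\cup G_{n,\mu}$.
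\end{enumerate}
\end{theorem}

The hypothesis $d\geq2$ is necessary: on the line, the dependence on $k$ is quadratic.

\begin{theorem}\label{thm:line}
Let $d=1$, fix $k\geq1$, let $1/n\leq\alpha=o(1)$, and set $\Lambda\coloneqq\min\{\log n,k^2\log(1/\alpha)\}$.
\begin{enumerate}
\item If $\mu\geq120\Lambda$ and $\delta(H_n)\geq\alpha n$, then a.a.s.\ $C_n^k\subseteq H_n\cup G_{n,\mu}$.
\item If $\mu\leq\Lambda/25$, then there are graphs $H_n$ with $\delta(H_n)\geq\alpha n$ such that a.a.s.\ $C_n^k\not\subseteq H_n\cup G_{n,\mu}$.
\end{enumerate}
\end{theorem}

These results leave two gaps.
For $k\geq2$ we can neither give a closed form for $\mu_{d,k}$ nor exclude the exceptional values of $\alpha$, and in Theorem~\ref{thm:line} we do not find the sharp constant.

The tessellation into cells, and the traversal of a tree of cells, come from \cite{DMP,BBKMW,MPW}.
Absorbing a vertex into a cell that contains some of its $H_n$-neighbours is the idea of~\cite{Esp,EH}.
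The main difficulty in Theorem~\ref{thm:fixed} is that sprinkling is not directly available, since increasing $r$ does not add independent edges.
Our substitute is Lemma~\ref{lem:off}, which is in the spirit of the enhancement arguments of percolation theory~\cite{AG,FPR}.
We combine it with graph limits and with a subadditivity argument of the kind used in~\cite{MP}.

\subsection{Applications}

A graph on $[n]$ has \emph{bandwidth} at most $w$ if, after relabelling, $|i-j|\leq w$ for each edge $ij$.
Call an $n$-vertex graph \emph{$(\Delta,w)$-universal} if it contains every $n$-vertex graph of maximum degree at most $\Delta$ and bandwidth at most $w$.

\begin{theorem}\label{thm:univ}
Fix $d\geq2$ and $w\geq\Delta\geq1$.
Both parts of Theorem~\ref{thm:sparse} hold with $\kappa=\Delta$ for the property of being $(\Delta,w)$-universal.
The same is true for containing a $K_{\Delta+1}$-factor, when $\Delta+1$ divides $n$.
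\end{theorem}

Every graph of maximum degree at most $2$ has bandwidth at most $2$, so $(2,2)$-universality is the usual $2$-universality.
Espuny D\'iaz and Hyde~\cite{EH} asked whether, for fixed $\alpha$, it appears at a smaller constant than the square of a Hamilton cycle.
For $d\geq2$ and small $\alpha$, it does.

\begin{corollary}\label{cor}
Let $d\geq2$.
\begin{enumerate}
\item With $\kappa$ as in Theorem~\ref{thm:sparse}, we have $\mu_{d,k}(\alpha)/\log(1/\alpha)\to\kappa$ as $\alpha\to0$.
\item Let $\alpha>0$ be fixed and sufficiently small.
Then $H_n\cup G_{n,2.5\log(1/\alpha)}$ is a.a.s.\ $2$-universal whenever $\delta(H_n)\geq\alpha n$, but for some such $H_n$ a.a.s.\ $C_n^2\not\subseteq H_n\cup G_{n,3.5\log(1/\alpha)}$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural, and implicit constants may depend on all fixed parameters unless we say otherwise.
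A \emph{$k$-path} is a sequence of distinct vertices in which any two that are at most $k$ places apart are adjacent; a \emph{$k$-cycle} is a cyclic sequence with this property.
We write $\pc_k(F)$ for the least number of disjoint $k$-paths covering $V(F)$.
The \emph{common neighbours} of a set always refer to the deterministic graph.
All our properties are increasing, so we may assume that $\mu$ equals the bound in the statement being proved.

We often partition $[0,1]^d$ into $M=m^d$ equal cubes, called \emph{cells}, and then write $K\coloneqq n/M$.

\subsection{Probabilistic tools}

Call a function of graphs on a fixed vertex set \emph{tame} if adding edges never increases it, and altering the edges at one vertex changes it by at most $2$.
For any $H$, the function $G\mapsto\pc_k(H\cup G)$ is tame, because cutting a vertex out of a $k$-path creates at most two more $k$-paths.
By Azuma's inequality \cite[Corollary~2.27]{JLR}, a tame function of $G_{n,\mu}$ is a.a.s.\ within $n^{2/3}$ of its mean.

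\begin{lemma}\label{lem:sparse}
Fix $R\geq1$ and $\zeta\in(0,1)$, and let $K$ be sufficiently large.
For any vertex $v$ and any $\ell$ cells, the probability that each of these cells contains fewer than $R$ vertices other than $v$ is at most $\e^{-(1-\zeta)K\ell}$.
\end{lemma}

\begin{proof}
Let $Y$ count the vertices other than $v$ in these cells, and let $u\coloneqq\zeta/2$.
The probability is at most $u^{-R\ell}\,\E[u^Y]=u^{-R\ell}(1-(1-u)\ell/M)^{n-1}\leq\e^{-(1-\zeta)K\ell}$.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $A_1,\ldots,A_\ell$ be sets of at least $\beta n\geq\ell$ vertices each, and let $\lambda\coloneqq(\beta\min\{1,K\}/(4\ell))^\ell M$.
With probability at least $1-\e^{-\lambda/8}$, at least $\lambda/2$ cells contain distinct vertices $a_1\in A_1,\ldots,a_\ell\in A_\ell$.
\end{lemma}

\begin{proof}
Choose disjoint sets $A_i'\subseteq A_i$ of size at least $\beta n/(2\ell)$.
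A given cell meets $A_i'$ with probability at least $1-\e^{-\beta K/(2\ell)}\geq\beta\min\{1,K\}/(4\ell)$, independently for different $i$.
Occupancy numbers are negatively associated, and hence so are the indicators that the different cells meet every $A_i'$.
Thus Chernoff's bound applies to their sum; see~\cite{DR}.
\end{proof}

\subsection{Two combinatorial lemmas}

\begin{lemma}[{\cite[Lemma~3.1]{EH}}]\label{lem:common}
For all $k\geq1$ and $\alpha\in(0,1)$ there are $\eta_0>0$ and $L_0$ such that, if $n$ is large and $\delta(H_n)\geq\alpha n$, then any $L_0$ vertices include $k$ with at least $\eta_0n$ common neighbours.
\end{lemma}

The next lemma is the usual tree traversal.

\begin{lemma}\label{lem:order}
Let $T$ be a tree with at least three nodes, whose nodes are disjoint sets of vertices.
Some leaves are declared \emph{pendant} and are given an ordering.
Suppose that every other node $U$ satisfies $|U|\geq h\deg_T(U)$.
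Then the vertices have a cyclic ordering in which each pendant node appears consecutively in its given order, distinct pendant nodes are separated by at least $h$ vertices, and any two vertices at most $h$ places apart lie in the same node or in adjacent nodes.
\end{lemma}

\begin{proof}
Take a closed walk using every edge of $T$ twice.
Split each node into one block per visit, with the blocks of non-pendant nodes having size at least $h$, and list the blocks in the order of the walk.
Two vertices at most $h$ places apart have no non-pendant block strictly between them.
So they lie in the same block, in consecutive blocks, or on either side of a pendant block.
In the last case they lie in the same node.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}

Let $\pi_m(\alpha,\mu)$ be the maximum of $\E[\pc_k(H\cup G_{m,\mu})]/m$ over all $m$-vertex graphs $H$ with $\delta(H)\geq\alpha m$, and let
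\[\nu(\alpha)\coloneqq\inf\Bigl\{\mu>0:\liminf_{m\to\infty}\pi_m(\alpha,\mu)=0\Bigr\}.\]
The function $\nu$ is non-increasing, and it is finite by Theorem~\ref{thm:EH}.
The work lies in the following result.

\begin{proposition}\label{prop}
If $\alpha>\alpha_0>0$, $\mu>\nu(\alpha_0)$ and $\delta(H_n)\geq\alpha n$, then a.a.s.\ $C_n^k\subseteq H_n\cup G_{n,\mu}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Set $\mu_{d,k}(\alpha)\coloneqq\inf_{\alpha'<\alpha}\nu(\alpha')$.
Part (i) follows from Proposition~\ref{prop}.
If $\mu_{d,k}(\alpha)$ were zero, then (i) would hold for some $\mu=\mu(n)$ tending slowly to zero, contrary to Theorem~\ref{thm:EH}.

If $\mu<\nu(\alpha')$, then for a graph $H_n$ attaining $\pi_n(\alpha',\mu)$, Azuma's inequality shows that a.a.s.\ $\pc_k(H_n\cup G_{n,\mu})=\Omega(n)$.
Letting $\alpha'$ tend slowly to $\alpha$ from below gives (ii).
If $\nu$ is continuous at $\alpha$, we may take $\alpha'=\alpha$, and a monotone function has only countably many discontinuities.
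\end{proof}

To join $k$-paths together we need control over their ends.
Fix $H_n$ and $\eta>0$, and call a set \emph{popular} if it has at least $\eta n$ common neighbours.
Let $G$ be a graph on a subset of $V(H_n)$, and consider a $k$-path in $H_n\cup G$.
A vertex $x$ of it is \emph{left-flexible} if, among the at most $k$ vertices immediately preceding $x$, those not adjacent to $x$ in $G$ form a popular set.
Define \emph{right-flexible} symmetrically.
The $k$-path is \emph{$L$-flexible} if any $Lk$ consecutive vertices include a left-flexible and a right-flexible vertex.

Let $\varphi_L(G)$ be the least number of disjoint $L$-flexible $k$-paths whose vertex sets partition $V(G)$.
Flexibility survives passing to a segment and adding edges to $G$, so $\varphi_L$ is tame.

\begin{lemma}\label{lem:flex}
Let $\alpha>\alpha_0>0$, $\mu_1>\nu(\alpha_0)$ and $\delta(H_n)\geq\alpha n$.
There are $\eta>0$ and a subsequence of $(H_n)$ along which the following holds for every fixed $L\geq1$ and all $n'\in[n/2,n]$.
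If $G$ is a copy of $G_{n',\mu_1}$ on a uniformly random set of $n'$ vertices of $H_n$, then $\E[\varphi_L(G)]\leq(2^{2-L}+o(1))n$.
\end{lemma}

\begin{proof}
By a theorem of Lov\'asz and Szegedy~\cite{LS}, we may pass to a subsequence for which there is a symmetric measurable $W\colon[0,1]^2\to[0,1]$ with the following property.
For each $m$, the graph induced by $m$ random vertices of $H_n$ converges in distribution to the graph on $m$ independent uniform points of $[0,1]$ in which $u$ and $y$ are joined independently with probability $W(u,y)$.

Fix $m$, let $S$ be a random $m$-set of vertices, and identify its elements with points of $[0,1]$.
Sample $m'$ further vertices in both models, where $m'\to\infty$ slowly, and count common neighbours among them.
This gives a coupling in which, a.a.s., the two graphs on $S$ agree and every $X\subseteq S$ has
\begin{equation}\label{eq:codeg}
\biggl(\int_0^1\prod_{u\in X}W(u,y)\,\mathrm{d}y+o(1)\biggr)n
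\end{equation}
common neighbours in $H_n$.
In particular, $\int W(u,y)\,\mathrm{d}y\geq\alpha$ for almost all $u$.

We now discard some edges.
Let $\tau\coloneqq\min\{(\alpha-\alpha_0)/4,1/(4\mu_1)\}$ and $F_u\coloneqq\{y:W(u,y)\geq\tau\}$.
Split $[0,1]$ into $2^q$ equal intervals, and let $\den(u,y)$ be the density of $F_u$ in the interval containing $y$.
Call a pair $(u,y)$ with $W(u,y)\geq\tau$ \emph{firm} if $\den(u,y)$ and $\den(y,u)$ are both at least $1-\tau/(2k)$, and \emph{loose} otherwise.
By Lebesgue's density theorem and Fubini's theorem, we can fix $q$ so that the loose pairs have measure at most $\tau^2$.
Call $u$ \emph{exceptional} if the points forming a loose pair with $u$ have measure more than $\tau$, and \emph{regular} otherwise.
The exceptional points have measure at most $\tau$.

Let $H_S$ consist of the edges $uy$ of $H_n[S]$ with $W(u,y)\geq\tau$ such that either
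\begin{itemize}
\item $u$ and $y$ are regular and form a firm pair, or
\item $u$ is exceptional, $y$ is regular and $\den(u,y)\geq\tau$.
\end{itemize}
From $\int W(u,y)\,\mathrm{d}y$, each $u$ loses at most $\tau$ to points outside $F_u$, at most $\tau$ to exceptional points, and at most $\tau$ to the remaining condition.
Set $\eta\coloneqq\tau^{k+1}2^{-q-2}$, and write $o_m(1)$ for a quantity which tends to zero as $m\to\infty$, provided that $n$ is large in terms of $m$.
With probability $1-o_m(1)$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $\delta(H_S)\geq\alpha_0m$. At most $2\tau m$ vertices are exceptional, and no two of them are adjacent in $H_S$.
\item If $x$ is regular and $X$ is a set of at most $k$ of its $H_S$-neighbours, at most one of which is exceptional, then $X$ is popular.
\end{enumerate}
Indeed, (a) follows from Chernoff's bound.
In (b), the set $\bigcap_{u\in X}F_u$ has density at least $\tau/2$ in the interval containing $x$, so the integral in \eqref{eq:codeg} is at least $2\eta$.

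Choose $\mu_0<\mu_1$ with $\liminf_m\pi_m(\alpha_0,\mu_0)=0$, and let $m$ be large.
Partition $[0,1]^d$ into equal cubes, each containing $m+m^{2/3}+o(1)$ vertices of $G$ in expectation.
In each cube with at least $m$ vertices, choose a set $S$ of $m$ of them at random.
Then $S$ is a uniformly random $m$-subset of $V(H_n)$ and, independently, $G[S]$ is a copy of $G_{m,\mu'}$ with $\mu_0\leq\mu'\leq\mu_1$.
In expectation, all but $o_m(1)n$ vertices of $G$ lie in sets $S$ satisfying (a) and (b).
We use the others as one-vertex paths.

Given such an $S$, cover $H_S\cup G[S]$ optimally by $k$-paths; this takes at most $\pi_m(\alpha_0,\mu_0)m$ of them in expectation.
The expected number of paths of $G[S]$ consisting of $L$ exceptional vertices is at most $(2\tau m)^L(\mu_1/m)^{L-1}\leq2^{1-L}m$.
Cut one vertex of each such path out of the cover, making it a one-vertex path.

We claim that the resulting $k$-paths are $L$-flexible.
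Suppose that some $Lk$ consecutive vertices include no $k$ consecutive regular ones.
Then they include at least $L$ exceptional vertices, with successive ones at most $k$ places apart.
By (a), these form a path in $G$, which is impossible after the cuts.
So there are $k$ consecutive regular vertices.
By (b), the last of them is left-flexible and the first is right-flexible.

Hence $\E[\varphi_L(G)]\leq(\pi_m(\alpha_0,\mu_0)+2^{2-L}+o_m(1))n$.
Now let $m\to\infty$ along a sequence with $\pi_m(\alpha_0,\mu_0)\to0$.
\end{proof}

To \emph{switch off} a vertex is to delete all its geometric edges.
The next lemma says that a small increase in the radius pays for switching off a proportion $\gamma$ of the vertices, up to an error exponentially small in $1/\gamma$.

\begin{lemma}\label{lem:off}
For all $0<\mu_1<\mu_2$ there is $c>0$ such that the following holds for every fixed $L\geq1$, uniformly over tame functions $\varphi$.
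Obtain $G^-$ from $G_{n,\mu_2}$ by switching off each vertex independently with probability $1/(L+1)$.
Then
\[\E[\varphi(G^-)]\leq\E[\varphi(G_{n,\mu_1})]+(2\e^{-cL}+o(1))n.\]
\end{lemma}

\begin{proof}
Let $r_1<r_2$ be the two radii.
We may work on the torus, as this alters only edges at $o(n)$ vertices in expectation.
Let each vertex be \emph{small} (of radius $r_1/2$), \emph{large} (of radius $r_2/2$) or \emph{off}.
Join two vertices if neither is off and their distance is at most the sum of their radii.
Start with all vertices small.
One at a time, make each vertex off with probability $1/(L+1)$ and large otherwise.
It suffices to show that each step increases $\E[\varphi]$ by at most $2\e^{-cL}+o(1)$.

Consider the step for a vertex $v$, and fix the states and positions of the others.
Let $f(x)$ and $g(x)$ be the values of $\varphi$ when $v$ is at $x$ and is small or large, respectively, and let $f_0$ be the value when $v$ is off.
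Put $h\coloneqq(r_2-r_1)/2$ and $x_i\coloneqq x_0+(ih,0,\ldots,0)$ for $0\leq i\leq L$, where $x_0$ is uniformly random.
A large vertex at $x_i$ has all the neighbours of a small vertex at $x_{i-1}$ or at $x_i$, so $g(x_i)\leq\min\{f(x_{i-1}),f(x_i)\}$.

Call $x_j$ \emph{free} if no vertex other than $v$ is within distance $r_2$ of it; then $f(x_j)=f_0$.
In this case, use $g(x_i)\leq f(x_{i-1})$ for $i\leq j$ and $g(x_i)\leq f(x_i)$ for $i>j$ to obtain
\[f_0+\sum_{i=1}^Lg(x_i)\leq\sum_{i=0}^Lf(x_i).\]
If no $x_j$ is free, this holds with $2$ added to the right-hand side, since $f_0\leq f(x_0)+2$.

At least $L/\lceil3r_2/h\rceil$ of the $x_j$ are pairwise at distance at least $3r_2$, and $r_2/h$ is a constant.
The numbers of vertices within distance $r_2$ of these points converge to independent Poisson variables of mean $\mu_2$.
So the probability that no $x_j$ is free is at most $\e^{-cL}+o(1)$.
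Each $x_i$ is uniformly distributed, so dividing by $L+1$ and taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
It suffices to prove the conclusion along some subsequence of any given sequence.
Fix $\nu(\alpha_0)<\mu_1<\mu_2<\mu_3<\mu$, and pass to the subsequence given by Lemma~\ref{lem:flex}.
We may decrease $\eta$ so that $\eta\leq\min\{\alpha,\eta_0\}$, with $\eta_0$ as in Lemma~\ref{lem:common}.
Choose $t$ large in terms of $\eta$, $k$ and $L_0$, then choose $L$ large, and set $\gamma\coloneqq1/(L+1)$.
We will find $C_n^k$ with probability $1-O(\gamma)$, which is enough as $L$ is arbitrary.

In this proof, implicit constants do not depend on $L$.
A quantity is \emph{negligible} if it is at most $\e^{-cL}n$ for some $c>0$ independent of $L$.
This is preserved under multiplication by fixed powers of $L$.

Let $r'<r$ be the radii of $G_{n,\mu_3}$ and $G_{n,\mu}$, and take $M=\Theta(n)$ cells of diameter at most $r-r'$.
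Declare a uniformly random set of $\lfloor\gamma n/4\rfloor$ vertices to be \emph{spare}.
By Lemma~\ref{lem:rich}, a.a.s.\ at least $Q\coloneqq\lceil\gamma^{t+1}n\rceil$ cells contain $t$ spare vertices, and we condition on this.
Choose $Q$ such cells at random, and $t$ spare vertices at random in each.
The resulting $Q$ cliques are the \emph{hubs}.

By symmetry, the hubs are uniformly random disjoint $t$-sets.
Their assignment to cells is a uniformly random injection, independent of the hubs themselves, of the set of spare vertices, and of the positions of the non-spare vertices.
Let $V'$ be the set of vertices in no hub.
Let $G'$ be the graph on $V'$ which joins non-spare vertices at distance at most $r'$.
A hub \emph{serves} a set $X$ if it contains at least $4k$ common neighbours of $X$.

\begin{claim}\label{cl:hubs}
With probability $1-O(\gamma)$, the following hold.
\begin{enumerate}
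\item The number $P\coloneqq\varphi_L(G')$ is negligible.
\item Every popular set of size at most $k$ is served by all but at most $Q/50$ hubs.
\item The sum over all cells of the squared number of non-spare vertices in the cell is at most $n/\gamma$.
\end{enumerate}
\end{claim}

\begin{claimproof}
The set $V'$ is uniformly random of size $n'=n-tQ$, and $\theta_dn'(r')^d\geq\mu_2$.
Its spare vertices form a uniformly random subset of size at most $\gamma n'/2$.
So we can couple $G'$ to contain, a.a.s., the graph obtained from $G_{n',\mu_2}$ by switching off vertices with probability $\gamma$.
By Lemmas~\ref{lem:flex} and~\ref{lem:off}, $\E[P]$ is negligible, and Markov's inequality gives (i).

For (ii), reveal the hubs one by one.
Since $tQ\leq\eta n/2$ and $t$ is large, each serves a given popular set with conditional probability at least $0.99$.
Now apply Chernoff's bound and a union bound.
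The sum in (iii) has mean $O(n)$, so Markov's inequality applies again.
\end{claimproof}

Fix an outcome satisfying Claim~\ref{cl:hubs}, without revealing which cells hold the hubs.
A \emph{piece} is a single vertex, or a $k$-path of $H_n\cup G_{n,\mu}$ with at least $k$ vertices whose first $k$ and last $k$ vertices form popular sets.
By Lemma~\ref{lem:common}, a hub still contains a popular $k$-set after any $k$ of its vertices are removed.
In particular, every hub can be ordered as a piece.

\begin{claim}\label{cl:pieces}
With probability at least $1-\gamma$, the union of $V'$ and at most $2P$ hubs can be partitioned into a negligible number of pieces.
\end{claim}

\begin{claimproof}
Take a partition of $V'$ into $P$ $k$-paths which are $L$-flexible, and process their ends one at a time.
At the current end, repeatedly delete the terminal vertex $x$, until the path is exhausted or we \emph{succeed}, as follows.
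After deleting $x$, consider the at most $k$ remaining vertices nearest to this end, and let $X$ consist of those not adjacent to $x$ in $G'$.
\begin{itemize}
\item If $X$ is popular and $x$ is spare, we succeed.
\item If $X$ is popular, $x$ is not spare, and the cell of $x$ has not been inspected before, we \emph{inspect} it, revealing which hub it holds, if any.
We succeed if it holds a hub serving $X$.
\end{itemize}

While fewer than $Q/2$ cells have been inspected, at least $Q/3$ hubs serving $X$ have not been located.
Each of them is in the next inspected cell with conditional probability at least $1/M$.
So the inspection succeeds with conditional probability at least $Q/(3M)$.
There are at most $2P$ successes, and hence the total number $I$ of inspections satisfies $\E[\min\{I,Q/2\}]\leq6PM/Q$.
This bound is negligible, so with probability at least $1-\gamma$ the number $I$ is negligible too.

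By Claim~\ref{cl:hubs}(iii) and the Cauchy--Schwarz inequality, the inspected cells contain $Y\leq\sqrt{In/\gamma}$ non-spare vertices.
Among any $Lk$ vertices deleted consecutively at one end, some vertex has $X$ popular.
It is either the last vertex deleted at that end or one of these $Y$ vertices.
Thus at most $Lk(Y+4P)$ vertices are deleted, a negligible number.
Use them, and the vertices of any path left with fewer than $k$ vertices, as one-vertex pieces.

Every other path succeeded at both ends.
If the successful vertex $x$ was spare, then it is isolated in $G'$, so the $k$ vertices at this end form the popular set $X$.
Otherwise, append the hub that was found, beginning with $k$ common neighbours of $X$ and finishing with a popular $k$-set.
The result is a $k$-path, since those of the $k$ end vertices outside $X$ are within distance $r'$ of $x$, and hence within distance $r$ of the whole hub.
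No hub is used twice, as no cell is inspected twice.
\end{claimproof}

We may assume that Claim~\ref{cl:pieces} gives at most $Q/10$ pieces and uses at most $Q/10$ hubs.
We next arrange $\lceil3Q/4\rceil$ of the unused hubs into a $k$-cycle.
Start with one hub, ordered as a piece.
Repeatedly append an unused hub serving the last $k$ vertices, beginning it with $k$ of their common neighbours and finishing it with a popular $k$-set.
Close the cycle with a hub serving both the last $k$ and the first $k$ vertices.
Claim~\ref{cl:hubs}(ii) allows every choice, since at least $Q/10$ hubs are always unused.

Regard the remaining hubs as pieces, so that there are at most $Q/4+Q/10$ pieces in all.
For each piece, at least $3Q/4-Q/25$ hubs of the cycle serve both its ends; here both ends of a one-vertex piece are that vertex.
So we can assign distinct such hubs to the pieces.
In the hub assigned to a piece, choose disjoint $k$-sets $Y_1$ and $Y_2$ of common neighbours of the two ends, avoiding the first $k$ and last $k$ vertices of the hub.
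Reorder the interior of the hub so that $Y_1Y_2$ is consecutive, and insert the piece between $Y_1$ and $Y_2$.
Doing so for all pieces gives a spanning $k$-cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:ham}}

We use the following case of the tiling theorem of Koml\'os~\cite{Kom}.
For fixed $a\leq b$, every $n$-vertex graph of minimum degree at least $an/(a+b)$ has disjoint copies of $K_{a,b}$ covering all but $o(n)$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We begin with the properties of $p_d$.
Let $\mu'>\mu$.
The partition into cubes from the proof of Lemma~\ref{lem:flex} gives
\[\limsup_{n\to\infty}\E[\pc_1(G_{n,\mu'})]/n\leq\liminf_{m\to\infty}\E[\pc_1(G_{m,\mu})]/m.\]
One edge changes $\pc_1$ by at most $1$, and $G_{n,\mu'}$ has at most $(\mu'-\mu)n/2$ more edges than $G_{n,\mu}$ in expectation.
Hence $p_d$ exists and is continuous, with $p_d(0)=1$.
It is strictly decreasing, since in expectation $\Omega(n)$ components of $G_{n,\mu'}$ consist of a single edge absent from $G_{n,\mu}$.
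It tends to $0$, since $O(n/\mu)$ cliques cover $G_{n,\mu}$.
Thus \eqref{eq:ham} has a unique solution $\bar\mu(\alpha)$, which is continuous in $\alpha$.
For $d=1$, each component has a Hamilton path, and a vertex is the rightmost of its component with probability tending to $\e^{-nr}$.
So $p_1(\mu)=\e^{-\mu/2}$, which gives the stated formula.

It remains to show that $\nu=\bar\mu$, with $B_{n,\alpha}$ as a witness.
Write $G=G_{n,\mu}$.
If $A$ and $B$ are the small and large classes of $B_{n,\alpha}$, then $\pc_1(B_{n,\alpha}\cup G)\geq\pc_1(G[B])-|A|$.
For $\mu<\bar\mu(\alpha)$, this is a.a.s.\ $\Omega(n)$.

Now let $\mu>\bar\mu(\alpha)$ and $\delta(H_n)\geq\alpha n$.
Choose large integers $a<b$ such that $\alpha'\coloneqq a/(a+b)\leq\alpha$ and $\mu>\bar\mu(\alpha')$.
Take a $K_{a,b}$-tiling of $H_n$ covering all but $o(n)$ vertices, and let $A$ and $B$ be the unions of the small and large classes of the tiles.
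A.a.s.\ $\pc_1(G[B])\leq|A|$, and we condition on this.
Choose uniformly at random a partition of $B$ into exactly $|A|$ paths of $G$.

Each path has two ends, which may be at the same vertex.
The distribution of the ends is invariant under permutations of $B$.
So the number $Y$ of ends in a given tile has mean $2a$ and, by the variance formula for sampling without replacement, variance at most $4b$.

Treat the vertices of $A$ as one-vertex paths.
Whenever a tile has an unused vertex of $A$ and at least three ends in $B$, two of these ends belong to different paths, and we join them through that vertex.
Each such step reduces the number of paths by two.
We start with $2|A|$ paths, so we finish with twice as many paths as there are unused vertices of $A$.
A tile is left with at most $|Y-2a|/2+1$ of these, which has mean at most $\sqrt b+1$.
Therefore,
\[\limsup_{n\to\infty}\pi_n(\alpha,\mu)\leq\frac{2(\sqrt b+1)}{a+b}.\]
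As $b$ can be arbitrarily large, $\nu(\alpha)\leq\mu$.
\end{proof}

\section{Threshold upper bounds for vanishing $\alpha$}\label{sec:upper}

\begin{proof}[Proof of part \textup{(i)} of Theorems~\ref{thm:sparse} and~\ref{thm:univ}]
The graph $C_n^k$ has maximum degree and bandwidth at most $2k$, and a $K_{\Delta+1}$-factor has maximum degree and bandwidth $\Delta$.
So it suffices to treat $(\Delta,w)$-universality, with $\kappa=\Delta$, and Hamiltonicity, with $\kappa=w=1$.
Write $\mu^*=\mu^*_\kappa$ and $\mu=(1+\eps)\mu^*$.
Note that $\log(n/N)\leq\mu^*\leq2^d\log n$, so $\mu^*\to\infty$.

Choose $\zeta\in(0,1/2)$ with $(1-\zeta)^2(1+\eps)\geq1+\eps/2$, and let $\rho$ be a large integer.
Take $m\coloneqq\lceil(\rho+\sqrt d)/r\rceil$ and identify the set of cells with $\mathcal C\coloneqq[m]^d$.
Two cells $x,y$, possibly equal, are \emph{friends} if $\lVert x-y\rVert_2\leq\rho$.
Vertices in cells which are friends are adjacent in $G_{n,\mu}$.
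Each cell has at most $f\coloneqq(2\rho+1)^d$ friends.
Let $s$ be the number of vectors in $\mathbb Z_{>0}^d$ of norm at most $\rho$.
We have $K=\Theta(\mu)$ and, since $\rho$ is large,
\begin{equation}\label{eq:sector}
sK\geq(1-\zeta)2^{-d}\mu.
\end{equation}

Put $h\coloneqq5w$ and $R\coloneqq2fh+\kappa$.
A cell is \emph{dense} if it contains at least $R$ vertices, and \emph{sparse} otherwise.
From now on, distances between cells are $\ell_\infty$-distances.
A set of cells is \emph{connected} if it is connected in the usual grid graph on $\mathcal C$, and \emph{$*$-connected} if it is connected when all cells at distance $1$ are joined.

At most $(3^d\e)^\ell$ sets of $\ell$ cells are $*$-connected and contain a given cell.
So, by Lemma~\ref{lem:sparse}, a.a.s.\ there is no $*$-connected set of $m$ sparse cells; assume this.
Planar duality, applied in a two-dimensional slice, then gives a maximal connected set $\Gamma_0$ of dense cells which meets two opposite sides of $\mathcal C$.
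The \emph{core} is the component containing $\Gamma_0$ of the friendship graph on the dense cells.
A cell, and each vertex in it, is \emph{good} if the cell has a friend in the core, and \emph{bad} otherwise.

Fix a constant $D$ with $KD\geq3\mu$.
For $c\in\mathcal C$, let $j(c)$ be the number of coordinates with $D+\rho<c_i\leq m-D-\rho$.
Call $c$ \emph{endangered} if
\begin{enumerate}[label=(E\arabic*)]
\item for some $\ell\geq D$, there is a $*$-connected set of $\ell$ sparse cells within distance $\ell$ of $c$, or
\item there are at least $2^{j(c)}s$ sparse cells within distance $D+\rho$ of $c$.
\end{enumerate}

\begin{claim}\label{cl:endangered}
Every bad cell is endangered.
\end{claim}

\begin{claimproof}
Let $c$ be bad.
Let $\mathcal U$ consist of $c$ and all cells that can be reached from $c$ by repeatedly moving to a dense friend.
No cell of $\mathcal U$ has a friend in the core, and every friend of a cell of $\mathcal U$ is either in $\mathcal U$ or sparse.
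The friends of any one cell form a connected set, so $\mathcal U$ lies in a single component $\mathcal A$ of $\mathcal C\setminus\Gamma_0$.

Let $\partial\mathcal A$ be the set of cells of $\mathcal A$ with a grid neighbour outside $\mathcal A$.
These cells are sparse, by the maximality of $\Gamma_0$.
As $\mathcal A$ and $\mathcal C\setminus\mathcal A$ are both connected, $\partial\mathcal A$ is $*$-connected.\footnote{This is standard; here is the argument of Tim\'ar~\cite{Tim}. Otherwise, split $\partial\mathcal A$ into two non-empty parts at distance more than $1$, and let $\Pi$ be the set of grid edges leaving $\mathcal A$ from the first part. Every unit square has an even number of edges in $\Pi$, and so every cycle does. But some cycle crosses between $\mathcal A$ and its complement exactly once at each part.}
Hence $\ell\coloneqq|\partial\mathcal A|<m$, and $\partial\mathcal A$ lies in a box $\mathcal B$ with at most $\ell$ cells along each side.
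Since $d\geq2$, the set $\mathcal C\setminus\mathcal B$ is connected.
It meets $\Gamma_0$ and avoids $\partial\mathcal A$, so it avoids $\mathcal A$.
Thus $\mathcal A\subseteq\mathcal B$.
If $\ell\geq D$, then (E1) holds.

Otherwise, $\mathcal U$ lies within distance $D$ of $c$.
Consider the $2^{j(c)}$ vectors $\sigma\in\{\pm1\}^d$ with $\sigma_i=1$ whenever $c_i\leq D+\rho$ and $\sigma_i=-1$ whenever $c_i>m-D-\rho$.
For each of them, let $x_\sigma\in\mathcal U$ maximise $\langle\sigma,x\rangle$, and put
\[\mathcal S_\sigma\coloneqq\{x_\sigma+u:u\in\mathbb Z^d,\ \lVert u\rVert_2\leq\rho,\ \sigma_iu_i>0\text{ for all }i\}\subseteq\mathcal C.\]
These $s$ cells are friends of $x_\sigma$ outside $\mathcal U$, so they are sparse.
The sets $\mathcal S_\sigma$ are pairwise disjoint.
Indeed, if $x_\sigma+u=x_{\sigma'}+u'$ were a common element of two of them, then
\[0\leq\langle\sigma-\sigma',x_\sigma-x_{\sigma'}\rangle=\langle\sigma-\sigma',u'-u\rangle<0.\]
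Therefore (E2) holds.
\end{claimproof}

\begin{claim}\label{cl:fewbad}
Let $\xi\coloneqq2^{-d-2}\eps$.
A.a.s.\ there are at most $N\e^{-\xi\mu^*}$ bad vertices.
\end{claim}

\begin{claimproof}
Condition on a given vertex lying in a cell $c$, and let $j=j(c)$.
By Lemma~\ref{lem:sparse}, (E1) has probability at most
\[\sum_{\ell\geq D}(2\ell+1)^d(3^d\e)^\ell\e^{-K\ell/2}\leq\sum_{\ell\geq D}\e^{-K\ell/3}\leq2\e^{-\mu}.\]
There are $O(1)$ choices for the cells in (E2).
By Lemma~\ref{lem:sparse} and \eqref{eq:sector}, this event has probability $O(\exp(-(1+\eps/2)2^{j-d}\mu^*))$.

There are $O(n^{j/d})$ cells with $j(c)=j$.
Moreover, \eqref{eq:mustar} gives $n^{j/d}\exp(-2^{j-d}\mu^*)\leq N$ for all $0\leq j\leq d$.
So the expected number of vertices in endangered cells is $O(KN\e^{-2\xi\mu^*})$.
Now apply Markov's inequality and Claim~\ref{cl:endangered}.
\end{claimproof}

If $N<\e^{\xi\mu^*}$, there are no bad vertices.
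Otherwise $\log(n/N)\leq\mu^*\leq\xi^{-1}\log N$, so $N=\alpha^\kappa n=n^{\Omega(1)}$.
Lemma~\ref{lem:rich} and a union bound then show that a.a.s., for every vertex $v$, there are $\Omega(N/\mu)$ cells containing $\kappa$ neighbours of $v$ in $H_n$.
This is much larger than the number of bad vertices, and hence than the number of non-empty bad cells.
So we can greedily assign to each bad vertex $v$ two good cells $c_v$ and $c_v'$, each containing $\kappa$ of its $H_n$-neighbours, with all these cells distinct.
Fix a spanning tree $T_0$ of the core, and for each good cell $c$ fix a friend $\bar c$ in the core.

\smallskip
\emph{Universality.}
For each bad $v$, choose a set $T_v$ of $\Delta$ of its $H_n$-neighbours in $c_v$, and remove $T_v$ from this cell.
Regard each node of $T_0$ as the set of vertices remaining in that cell.
For each good cell $c$ outside the core, attach its remaining vertices, if any, to $\bar c$ as a pendant node.
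For each bad $v$, attach $T_v\cup\{v\}$ to $\overline{c_v}$ as a pendant node, with $v$ last.
Every core node has degree at most $2f$ and size at least $2fh$, so Lemma~\ref{lem:order} applies.

Cutting the cyclic ordering just after a pendant node, or anywhere if there is none, gives an ordering $u_1,\ldots,u_n$ with three properties.
Good vertices at most $5w$ places apart are adjacent, bad vertices are more than $5w$ places apart, and each bad $v$ is immediately preceded by $T_v$.

Let $F$ be a graph on $[n]$ with maximum degree at most $\Delta$ and $|i-j|\leq w$ for all edges $ij$.
For each bad $v=u_i$, permute the other vertices in positions $[i-w,i+w]\cap[n]$ so that vertices of $T_v$ occupy all positions in $N_F(i)$.
These intervals are disjoint, and no vertex moves more than $2w$ places.
Edges of $F$ at a bad position are now edges of $H_n$.
Every other edge of $F$ joins good vertices which were at most $5w$ places apart.
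So we have embedded $F$.

\smallskip
\emph{Hamiltonicity.}
Extend $T_0$ to a tree $T$ by joining each non-empty good cell $c$ outside the core to $\bar c$.
Let $J$ be the set of edges of $T$ lying on an odd number of the paths in $T$ from $c_v$ to $c_v'$, over all bad $v$.
Form a multigraph by taking the edges of $J$ once, the other edges of $T$ twice, and a \emph{special} edge $c_vc_v'$ for each bad $v$.
It is connected and all its degrees are even.
Cells outside the core have degree $2$, and core cells have degree at most $2f$.

Take an Euler tour, and split the vertices of each cell into non-empty blocks, one per visit.
Each cell meets at most one special edge.
So we can arrange that, at each special edge $c_vc_v'$, the preceding block ends and the following block begins with an $H_n$-neighbour of $v$.
Inserting each $v$ at its special edge gives a Hamilton cycle.
\end{proof}

On the line there is no core, and we must also use $H_n$ to cross the gaps.

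\begin{proof}[Proof of Theorem~\ref{thm:line}\textup{(i)}]
Take $m\coloneqq\lceil2/r\rceil$ cells, so that $K=(30-o(1))\Lambda$ and vertices in equal or consecutive cells are adjacent.
Let $a\coloneqq\e^{-\Lambda}$.
Call a cell \emph{sparse} if it has fewer than $5k$ vertices; by Lemma~\ref{lem:sparse}, this has probability at most $a^{14}$.
If $a\leq n^{-1/10}$, then a.a.s.\ no cell is sparse, and Lemma~\ref{lem:order} applied to the path of cells gives $C_n^k$.
So assume that $a=\alpha^{k^2}>n^{-1/10}$.

Let $\beta\coloneqq\alpha^{2k}/2\geq a^2/2$, and call a $2k$-set \emph{popular} if it has at least $\beta n$ common neighbours.
A random $2k$-set has at least $(2-o(1))\beta n$ common neighbours on average, so it is popular with probability at least $(1-o(1))\beta$.

Let $L\coloneqq\lceil a^{-3}\rceil$, and group the cells into \emph{segments} of between $L$ and $2L$ consecutive cells.
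A segment is \emph{good} if none of its cells is sparse and one of them contains a popular set; otherwise it is \emph{bad}.
Condition on the numbers of vertices in the cells, and suppose that a given segment has no sparse cell.
Choosing $2k$ random vertices in each of $L$ of its cells gives uniformly random disjoint $2k$-sets.
As $L=o(\beta n)$, each of them is popular with probability at least $\beta/2$, given the previous ones.
So a segment is bad with probability at most
\[2La^{14}+\e^{-\beta L/2}=O(a^{11}).\]
The number of vertices in a segment has second moment $O(K^2L^2)$.
By the Cauchy--Schwarz and Markov inequalities, a.a.s.\ there are at most $a^5n$ bad segments, and they contain at most $a^5n$ vertices.

We have $\beta^{2k}m=\Omega(a^4n/\Lambda)$, which is much larger than $a^5n\geq n^{1/2}$.
By Lemma~\ref{lem:rich} and a union bound, a.a.s.\ the following hold.
For every vertex, $\Omega(a^4n/\Lambda)$ cells contain $2k$ of its $H_n$-neighbours.
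For any two popular sets, $\Omega(a^4n/\Lambda)$ cells contain disjoint $k$-sets of common neighbours of the first and of the second.

Consider the maximal runs of consecutive good segments.
There are $p\leq a^5n+1$ of them.
Choose a popular set $X_i$ inside one cell of the $i$-th run, with indices taken modulo $p$.
We can now greedily choose the following sets inside distinct cells of good segments, avoiding the cells of the $X_i$.
\begin{itemize}
\item For each $v$ in a bad segment, a set $T_v$ of $2k$ of its $H_n$-neighbours.
\item For each $i$, a set $Y_i\cup Y_i'$, where $Y_i$ and $Y_i'$ are disjoint $k$-sets of common neighbours of $X_i$ and $X_{i+1}$, respectively.
\end{itemize}
Remove all these sets, and the $X_i$, from their cells.
Apply Lemma~\ref{lem:order} with $h=k$ to the path of cells in each run, attaching $X_i$ and the sets $T_v\cup\{v\}$ to their cells as pendant nodes, with $v$ in the middle.
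This gives a $k$-cycle for each run.
Cut the $i$-th cycle in the middle of $X_i$ to obtain a $k$-path $P_i$.
Then $P_1Y_1Y_1'P_2Y_2Y_2'\cdots P_pY_pY_p'$ is a spanning $k$-cycle.
\end{proof}

\section{Threshold lower bounds}

For $d\geq2$, the obstruction is that there are too many isolated vertices to absorb.

\begin{proof}[Proof of part \textup{(ii)} of Theorems~\ref{thm:sparse} and~\ref{thm:univ}]
Let $G=G_{n,\mu}$ with $\mu=(1-\eps)\mu^*_\kappa$, and let $A$ and $B$ be the small and large classes of $B_{n,\alpha}$.
Let $Y$ be the number of vertices of $B$ which are isolated in $G$.
All neighbours of such a vertex in $B_{n,\alpha}\cup G$ lie in $A$, and $A$ spans only edges of $G$.

Each of the structures in question forces at least $Y-O(1)$ distinct paths on $\kappa$ vertices in $G[A]$.
For a Hamilton cycle, take the successor of each isolated vertex.
For $C_n^k$ with $k\geq2$, take its $2k$ neighbours in cyclic order.
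A $(\Delta,w)$-universal graph has disjoint copies of $K_{\Delta+1}$ covering all but at most $\Delta$ vertices; here, and for a $K_{\Delta+1}$-factor, take the rest of the clique containing the vertex.
The expected number of paths on $\kappa$ vertices in $G[A]$ is at most $|A|^\kappa(\mu/n)^{\kappa-1}=O(N\mu^{\kappa-1})$.
So it suffices to show that a.a.s.\ $Y\geq N\e^{\Omega(\mu)}$.

Let $j$ attain the maximum in \eqref{eq:mustar}, and fix $\zeta\in(0,1)$ with $(1+\zeta)^d(1-\eps)\leq1-\eps/2$.
On a $j$-dimensional face of the cube, choose $\Theta(r^{-j})$ points at distance at least $5r$ from one another and from the boundary of the face.
For each such point $y$, let $E_y$ be the event that exactly one vertex lies within distance $(1+\zeta)r$ of $y$, and that this vertex belongs to $B$ and lies within distance $\zeta r$ of $y$.
This vertex is then isolated.

The larger of these two regions has volume $z=2^{j-d}(1+\zeta)^d\mu/n$, so $\mathbb P[E_y]=\Theta(\mu)\e^{-nz}$.
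As $r^{-j}=\Omega(n^{j/d}/\mu)$, the expected number of events $E_y$ that occur is
\[\Omega\bigl(n^{j/d}\exp(-(1-\eps/2)2^{j-d}\mu^*_\kappa)\bigr)=\Omega\bigl(N\exp(\eps2^{j-d-1}\mu^*_\kappa)\bigr).\]
The regions for distinct points $y$ and $y'$ are disjoint and $(1-2z)^{n-2}\leq(1-z)^{2n-4}$, so $\mathbb P[E_y\cap E_{y'}]\leq(1+o(1))\mathbb P[E_y]^2$.
Chebyshev's inequality completes the proof.
\end{proof}

For $d=1$ we use an algebraic construction in which passing between components requires a very rare clique.

\begin{proof}[Proof of Theorem~\ref{thm:line}\textup{(ii)}]
By increasing $\alpha$, we may assume that $\Lambda=k^2\log(1/\alpha)\leq\log n$.
Let $G=G_{n,\Lambda/25}$, so that $nr=\Lambda/50$.
Put $\ell\coloneqq\lceil k/2\rceil$ and choose a prime $q\in[1/(8\alpha),1/(4\alpha)]$.
Then $2q^\ell\leq n$.
Give each vertex a sign and a vector in $\mathbb F_q^\ell$, using the $2q^\ell$ labels as equally as possible.
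In $H_n$, join vertices with opposite signs and orthogonal vectors.
Then $\delta(H_n)\geq n/(4q)\geq\alpha n$.

The \emph{rank} of a set of vertices is the rank of its vectors.
For $1\leq s\leq\ell$, there are $O(q^{\ell^2-s^2})$ sequences of $\ell$ vectors with rank at most $\ell-s$.
So the expected number of $\ell$-cliques of $G$ with rank at most $\ell-s$ is $O(n\Lambda^{\ell-1}q^{-s^2})$.
Take $s=1$ and $s=\lceil\ell/2\rceil\geq k/4$, and note that $1/16>3/50$.
We find that a.a.s.
\begin{enumerate}[label=(\alph*)]
\item $G$ has $o(n)$ $\ell$-cliques of rank less than $\ell$, and $o(n\e^{-3nr})$ of rank at most $\ell/2$.
\end{enumerate}
We also have that a.a.s.
\begin{enumerate}[label=(\alph*),start=2]
\item all but $o(n)$ vertices lie in components of $G$ with at most $\e^{3nr}$ vertices.
\end{enumerate}
To see this, take cells of length $(1+o(1))r$ exceeding $r$, so that no edge crosses an empty cell.
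Each cell is empty with probability $\e^{-(1+o(1))nr}$.
By negative association, $\lceil\e^{2nr}\rceil$ given cells are all occupied with probability $o(1)$.
So, with probability $1-o(1)$, the component of a given vertex lies within that many cells of it.
These cells contain $O(nr\e^{2nr})$ vertices in expectation, and (b) follows from Markov's inequality.

Suppose that (a) and (b) hold and that $H_n\cup G$ has a spanning $k$-cycle.
A \emph{window} is a set of $k+1$ consecutive vertices of the cycle, and it is \emph{mixed} if it meets more than one component of $G$.
Windows are cliques and $H_n$ is bipartite, so a mixed window meets exactly two components.
Its two parts are completely joined in $H_n$.
Hence each part is a clique of $G$, and their ranks sum to at most $\ell$.

The larger part has at least $\ell$ vertices.
So a mixed window contains an $\ell$-clique of $G$ of rank less than $\ell$, or a vertex with the zero vector.
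By (a), only $o(n)$ windows are mixed.
By (b), at least $n\e^{-3nr}/2\geq2$ components therefore contain a whole window.

For each such component, slide a window along the cycle until exactly $\ell$ of its vertices are in the component.
At least $\ell$ are then outside it.
One of the two parts has rank at most $\ell/2$, and so contains an $\ell$-clique of $G$ of rank at most $\ell/2$.
Each such clique arises from at most $2(k+1)$ components, contradicting (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\mu_{d,k}(\alpha_i)>(1+2\eps)\kappa\log(1/\alpha_i)$ for some $\eps\in(0,1)$ and some sequence $\alpha_i\to0$.
Let $\mu_i\coloneqq(1+\eps)\kappa\log(2/\alpha_i)$.
For large $i$, Theorem~\ref{thm:fixed}(ii) gives arbitrarily large $n_i$ and graphs $H_{n_i}$ of minimum degree at least $\alpha_in_i/2$ such that $H_{n_i}\cup G_{n_i,\mu_i}$ contains $C_{n_i}^k$ with probability less than $1/2$.
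If $n_i$ grows fast enough, this contradicts Theorem~\ref{thm:sparse}(i).
The reverse inequality follows in the same way from Theorems~\ref{thm:fixed}(i) and~\ref{thm:sparse}(ii).
This proves (i).

For small $\alpha$, part (i) gives $\mu_{d,2}(2\alpha)>3.5\log(1/\alpha)$, and Theorem~\ref{thm:fixed}(ii) yields the second assertion of (ii).
For the first, follow the proof of Theorem~\ref{thm:univ}(i) with $\Delta=w=2$ and $\eps=1/4$.
Apart from Markov's inequality in Claim~\ref{cl:fewbad}, it only needs $\mu^*$ to be sufficiently large, which holds for small fixed $\alpha$.
Since now $N=\Theta(n)$, it suffices to show that the number $Y$ of vertices in endangered cells is a.a.s.\ at most $\E[Y]+o(n)$.

The sets in (E1) with $\ell>\ell_0$ contribute $O(2^{-\ell_0}n)$ to $\E[Y]$.
If these are ignored, then moving one vertex changes the count by at most the number of vertices within a bounded number of cells of its old or new position.
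This number has bounded second moment, so the count has variance $O(n)$ by the Efron--Stein inequality.
Apply Chebyshev's inequality to this count and Markov's inequality to the remainder, and let $\ell_0\to\infty$.
\end{proof}

We close with the two points that our results leave undecided.
A positive answer to the first would remove the exceptional values from Theorem~\ref{thm:fixed}.

\begin{question}
Is $\mu_{d,k}$ continuous for $k\geq2$?
For $d=1$, does $\mu_{1,k}(\alpha)/\log(1/\alpha)$ converge as $\alpha\to0$ for every $k$, and to what limit?
\end{question}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{BBKMW} J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters, Hamilton cycles in random geometric graphs. \emph{Ann. Appl. Probab.} 21 (2011), 1053--1072.

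\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian? \emph{Random Structures Algorithms} 22 (2003), 33--42.

\bibitem{DMP} J.~D\'iaz, D.~Mitsche and X.~P\'erez-Gim\'enez, Sharp threshold for Hamiltonicity of random geometric graphs. \emph{SIAM J. Discrete Math.} 21 (2007), 57--65.

\bibitem{DR} D.~Dubhashi and D.~Ranjan, Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13 (1998), 99--124.

\bibitem{Esp} A.~Espuny D\'iaz, Hamiltonicity of graphs perturbed by a random geometric graph. arXiv:2102.02321 (2021).

\bibitem{Esp26} A.~Espuny D\'iaz, High powers of grids in random geometric graphs and thresholds for wide spanning structures. arXiv:2610.37408 (2026).

\bibitem{EH} A.~Espuny D\'iaz and J.~Hyde, Powers of Hamilton cycles in dense graphs perturbed by a random geometric graph. arXiv:2205.08971 (2022).

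\bibitem{ER} A.~Espuny D\'iaz and R.~V.~Razafindravola, How many random edges make an almost-Dirac graph Hamiltonian? \emph{Electron. J. Combin.} 32(4) (2025), Paper 4.47.

\bibitem{FPR} M.~Franceschetti, M.~D.~Penrose and T.~Rosoman, Strict inequalities of critical values in continuum percolation. \emph{J. Stat. Phys.} 142 (2011), 460--486.

\bibitem{HMMMP} M.~Hahn-Klimroth, G.~S.~Maesaka, Y.~Mogge, S.~Mohr and O.~Parczyk, Random perturbation of sparse graphs. \emph{Electron. J. Combin.} 28(2) (2021), Paper 2.26.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}. Wiley (2000).

\bibitem{Kom} J.~Koml\'os, Tiling Tur\'an theorems. \emph{Combinatorica} 20 (2000), 203--218.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs. \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy, Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.

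\bibitem{MY} G.~Ma and Z.~Yan, Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs. arXiv:2605.29553 (2026).

\bibitem{MP} D.~Mitsche and M.~D.~Penrose, Limit theory of combinatorial optimization for random geometric graphs. arXiv:2006.14915 (2020).

\bibitem{MPW} T.~M\"uller, X.~P\'erez-Gim\'enez and N.~Wormald, Disjoint Hamilton cycles in the random geometric graph. \emph{J. Graph Theory} 68 (2011), 299--322.

\bibitem{Pen} M.~Penrose, \emph{Random Geometric Graphs}. Oxford University Press (2003).

\bibitem{Tim} \'A.~Tim\'ar, Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\end{thebibliography}

\end{document}
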